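\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cp}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Seq}{\mathcal{S}}
\newcommand{\ft}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dlog}{dlog}
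\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The phase problem for Fourier quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every dimension, only finitely many inequivalent irreducible Fourier quasicrystals share a given diffraction pattern, and that a generic aperiodic Fourier quasicrystal on the line is determined by its diffraction pattern up to the obvious symmetries. When the underlying Lee--Yang variety is smooth, every ambiguity comes from factoring the variety and reflecting one factor. The proofs use Galois groups of difference equations, highest weights and the logarithmic Gauss map. We also construct irreducible Fourier quasicrystals that are not determined by their diffraction, and a continuum of reducible ones with a common diffraction pattern.
\end{abstract}

\maketitle

\section{Introduction}

A diffraction experiment on a set of atoms $\La\subset\R^d$ records the absolute values of the Fourier coefficients of $\La$, but not their arguments. Recovering $\La$ from this record is the phase problem of crystallography, and two sets with the same record are called homometric. Patterson \cite{Pa} found many homometric periodic crystals. Rosenblatt \& Seymour \cite{RS} explained the phenomenon for finite sets: two of them are homometric exactly when, up to sign and translation, their counting measures are $u*v$ and $u*\tilde v$, where $u,v$ are finite signed sums of point masses and $\tilde v$ is the reflection of $v$. For model sets the question becomes the covariogram problem for the window \cite{BG}, which has been solved for convex windows in dimensions two and three \cite{AB,LLSY}. If one does not insist on point sets, the phases are essentially arbitrary \cite{LM}.

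The sets that share with lattices an exact summation formula are the Fourier quasicrystals. Lev \& Olevskii \cite{LO} showed that they are periodic when the spectrum is uniformly discrete, and Kurasov \& Sarnak \cite{KS} found aperiodic ones with locally finite spectrum. On the line they were classified by Olevskii \& Ulanovskii \cite{OU} and Alon, Cohen \& Vinzant \cite{ACV}, and Gon\c{c}alves \cite{Go} placed them in a general classification of Fourier summation formulas. In higher dimensions Alon, Kummer, Kurasov \& Vinzant \cite{AKKV} constructed them from Lee--Yang varieties, and very recently Wei \cite{We} and Alon \& Kummer \cite{AK} proved that there are no others. All these classifications start from the complex Fourier coefficients. They leave untouched the inverse problem recalled at the beginning of \cite{Go}:
\begin{center}
\it Is a Fourier quasicrystal determined by its diffraction pattern?
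\end{center}

In this paper we show that the answer is no in general, yes up to finitely many possibilities for irreducible Fourier quasicrystals in any dimension, and yes for generic aperiodic ones on the line. We are not aware of earlier results on this question for aperiodic Fourier quasicrystals.

The argument of \cite{RS} rests on unique factorization of Laurent polynomials. Here one has to factor a measure on a torus, in a convolution algebra full of zero divisors. We work instead in a ring generated by the Fourier coefficients, on which the Galois group of their recurrence relations acts. Equality of intensities then turns into the equation $\la'+\la'^*=\la+\la^*$ between two highest weights.

Several ingredients come from elsewhere. That the coefficients satisfy a holonomic system of recurrences is used in \cite{AK,We}. The tensor category behind our argument is that of Loeser \& Sabbah \cite{LS} and Gabber \& Loeser \cite{GL}. The link between weights and fibers of the Gauss map, and the fact that smooth varieties give minuscule representations, were found for abelian varieties by Kr\"amer \cite{Kr}; see also \cite{JKLM}. Related uniqueness questions for representations were studied by Rajan \cite{Ra}.

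\subsection{Overview} Theorem \ref{thm:finite} is the finiteness result and Theorem \ref{thm:factor} is the analogue of the Rosenblatt--Seymour factorization. From the latter we derive the uniqueness Theorem \ref{thm:unique}. Sections \ref{sec:diff} and \ref{sec:var} prepare the proofs, which are completed in Section \ref{sec:proof}. The examples of Section \ref{sec:ex} show that irreducibility cannot be dropped from the first result, nor genericity from the last. We do not describe the finitely many solutions when the variety is singular, and we do not prove a converse to Theorem \ref{thm:factor}.

\section{Main Results}

We write $e(x)=e^{2\pi i x}$, coordinatewise for vectors, and $\ft\varphi(x)=\int\varphi(s)e(-s\cdot x)\,\dd s$.

\begin{definition}[\textbf{Fourier quasicrystals}]
A Fourier quasicrystal is a nonempty uniformly discrete set $\La\subset\R^d$ for which there is a function $a:\R^d\to\cp$, with locally finite support $S$, such that
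$$
\sum_{x\in\La}\ft\varphi(x)=\sum_{s\in S}a(s)\varphi(s)
$$
for every $\varphi\in C_c^\infty(\R^d)$. We call $S$ the \textbf{spectrum}. Note that $a(0)$ is the density of $\La$.
\end{definition}

Let $T=(\cp^*)^n$ and let $\T\subset T$ be the unit torus. For $X\subset T$ we denote by $tX$ and $X^N$ the images of $X$ under $z\mapsto tz$ and $z\mapsto (z_1^N,\dots,z_n^N)$. We use the classification in the following form\footnote{See \cite[Thm. 2.1 and \S2.1]{AK}. There the variety is given on a finite cover of $T$. We discard the components that miss the unit torus and divide by the covering group.}.

\begin{theoremA}[\cite{AKKV,AK,We}]
The spectrum of a Fourier quasicrystal $\La\subset\R^d$ generates a group of finite rank $n\geq d$, with a basis given by the rows of an $n\times d$ matrix $L$. There is a variety $X\subset T$ of pure dimension $m=n-d$ such that
$$
\La=\{x\in\R^d: e(Lx)\in X\}.
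$$
The set $\Sigma=X\cap\T$ is a compact real analytic $m$-manifold, contained in the smooth locus of $X$ and Zariski dense in $X$. Let $z=e(\theta)$ and let $\omega$ be the contraction of $\dd\theta_1\wedge\dots\wedge\dd\theta_n$ with the columns of $L$. Then $\omega$ has no zeros on $\Sigma$, and with the orientation it defines
\begin{equation}\label{eq:c}
c(k):=a(-L^tk)=\int_\Sigma z^k\,\omega\qquad(k\in\z^n).
\end{equation}
Finally, for all $L'$ close to $L$ we have $\log|z|\notin L'\R^d$ whenever $z\in X\setminus\Sigma$.
\end{theoremA}

We call $n$ the \textbf{rank} and $X$ the \textbf{variety} of $\La$, and we say that $\La$ is \textbf{irreducible} if $X$ is. The case $n=d$ is that of periodic crystals, and from now on we assume $n>d$. No $t\neq1$ satisfies $tX=X$. Otherwise some torsion point $t\neq 1$ would, and then $c$ would be supported on the proper subgroup $\{k:t^k=1\}$.

\begin{definition}[\textbf{Homometry}]
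Two Fourier quasicrystals $\La,\La'$ are \textbf{homometric} if $|a|=|a'|$. They are \textbf{equivalent} if moreover $a'/a$ is the restriction to $S$ of a character of the group generated by $S$. We say that $\La$ is \textbf{determined by its diffraction} if every Fourier quasicrystal homometric to $\La$ is equivalent to $\La$ or to $-\La$.
\end{definition}

The diffraction measure of $\La$ is $\sum|a(s)|^2\delta_s$ (see \cite{Ma}), so this agrees with the usual terminology. Homometric sets have the same spectrum, and we use the same $L$ for both. They are equivalent exactly when $X'=tX$ with $t\in\T$, that is, when $\La'$ is a limit of translates of $\La$.

For an irreducible variety $X$ we let $\chi(X)$ be the absolute value of the Euler characteristic of its intersection cohomology, which for smooth $X$ is ordinary cohomology. The following is our first main result.

\begin{theorem}\label{thm:finite}
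Let $\La\subset\R^d$ be an irreducible Fourier quasicrystal with variety $X$. Then the irreducible Fourier quasicrystals homometric to $\La$ form at most $\chi(X)$ equivalence classes.
\end{theorem}

To describe the ambiguities we regard $k=(k_1,\dots,k_n)$ as a vector of indeterminates. Let $K_0$ be the field of rational functions of $k$ that are homogeneous of degree zero, let $F$ be its algebraic closure, and put $\Gal=\Gal(F/K_0)$. For an irreducible variety $X\subsetneq T$, let $\Crit(X)\subset T(F)$ be the finite set of \textbf{critical points} of
$$
\psi=k_1\log z_1+\dots+k_n\log z_n
$$
on the smooth locus of $X$. If it is nonempty, then $X$ is the Zariski closure (over $\cp$) of any of its points. For the variety of an irreducible $\La$, we write $\omega=f\,\dd t_1\wedge\dots\wedge\dd t_m$ in local coordinates on $X$, and put
$$
J(w)=\frac{f^2}{\det(\partial^2\psi/\partial t^2)}(w)\qquad(w\in\Crit(X)).
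$$
This is nonzero and independent of the coordinates.

\begin{theorem}\label{thm:factor}
Let $\La\subset\R^d$ be a Fourier quasicrystal whose variety $X$ is smooth and irreducible, and let $\La'$ be any Fourier quasicrystal homometric to $\La$. Then there are an irreducible component $X'$ of the variety of $\La'$, an integer $N\geq1$, points $g,g'\in\T$, and irreducible varieties $A,B\subset T$ with
$$
\Crit(A)=\{\al_i\},\qquad\Crit(B)=\{\be_j\},\qquad \prod_i\al_i=\prod_j\be_j=1,
$$
such that:
\begin{enumerate}
\item[(I)] The products $\al_i\be_j$ are distinct, there are $\chi(X)$ of them, and $\Crit(X)=\{w_{ij}\}$ with $w_{ij}^N=g\,\al_i\be_j$;
\item[(II)] $\Crit(X'^N)=\{g'\al_i\be_j^{-1}\}$;
\item[(III)] $J(w_{ij})J(w_{i'j'})/\big(J(w_{ij'})J(w_{i'j})\big)\in\cp^*$ for all $i,i',j,j'$.
\end{enumerate}
If $-\La$ is equivalent to $\La$, then one can take $B=\{1\}$.
\end{theorem}

In words, $X^N$ is obtained by multiplying points of $A$ and $B$ that have a common conormal direction, and $X'^N$ is obtained in the same way after reflecting $B$.

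\begin{remark}\label{rem:component}
Suppose that $X$ is irreducible and $X'^N=gX^{\pm N}$ with $g\in\T$. The components of the preimage of $gX^{\pm N}$ under $z\mapsto z^N$ have the form $tX^{\pm1}$ with $t\in\T$, so $X'$ is one of these. By \eqref{eq:c}, the contribution of $X'$ to the density of $\La'$ is then $a(0)=a'(0)$. Every component contributes a positive amount, so there are no other components, and $\La'$ is equivalent to $\pm\La$.
\end{remark}

\section{Applications}

When $d=1$ the variety $X$ is the zero set of a squarefree Laurent polynomial $p$, and $\La$ is the zero set of the trigonometric polynomial $p(e(Lx))$. Let $\Delta$ be the Newton polytope of $p$. It has dimension $n$, since $X$ has trivial stabilizer. For a face $\delta$ of $\Delta$, let $p_\delta$ be the sum of the terms of $p$ with exponent in $\delta$. As usual, $p$ is \textbf{nondegenerate} if for every face, including $\Delta$ itself, $p_\delta$ and its first partial derivatives have no common zero in $T$. In that case $X$ is smooth, and the restriction $H^i(T,\q)\to H^i(X,\q)$ is an isomorphism for $i<n-1$ \cite[\S3]{DK}. In particular $X$ is irreducible.

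\begin{theorem}\label{thm:unique}
An aperiodic Fourier quasicrystal $\La\subset\R^d$ is determined by its diffraction in each of the following cases:
\begin{enumerate}
\item $d=1$ and $p$ is nondegenerate;
\item $X$ is a smooth irreducible curve;
\item $X$ is smooth and irreducible, and either $-\La$ is equivalent to $\La$, or $\chi(X)$ is not a product of two integers $\geq3$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Theorem \ref{thm:factor}. If $\Crit(A)$ or $\Crit(B)$ has at most two points, then it is invariant under inversion, because its product is $1$, and Remark \ref{rem:component} finishes the proof. This settles case (3). In the other cases we show that $A$ or $B$ is a point. We can assume $n\geq3$ in case (1), since $n=2$ is covered by case (2). If the curve in case (2) lies in a coset of a proper subtorus, then $w$ and $J(w)$ depend only on the restriction of $k$ to the Lie algebra of the smallest such subtorus, and we argue in that subtorus instead of $T$.

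\underline{Step 1}. Let $\ov X$ be the closure of $X$ in the projective toric variety of $\Delta$ in case (1), and the smooth completion of $X$ in case (2). Let $Y\subset X\times\PP^{n-1}$ be the projectivized conormal bundle, given by $\dd\psi|_X=0$, and let $\ov Y$ be its closure in $\ov X\times\PP^{n-1}$. The Gauss map $\gamma:\ov Y\to\PP^{n-1}$ is finite. Indeed, in case (1) it is given by the sections $z_i\partial_ip$ of an ample line bundle, which have no common zero on $\ov X$. In case (2), $\dd\psi$ does not vanish identically on $X$ for any $k\neq0$.

Let $Z=\{Q=0\}\subset\PP^{n-1}$ be a prime divisor, and let $v$ be a valuation of $F$ extending the order of vanishing along $Z$. We define $v(J(w))$ after dividing $J(w)$ by a power of a linear form that is nonzero on $Z$. We claim that for every $w\in\Crit(X)$
\begin{equation}\label{eq:val}
v(J(w))\geq-1,\quad\text{with equality if and only if }\ v(w)\neq0\ \text{ in }\q^n.
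\end{equation}
The point $w$ embeds the function field of $Y$ in $F$, and $v$ singles out a prime divisor $D\subset\ov Y$ above $Z$. We have $v(w)\neq0$ exactly when $D$ lies in the boundary $\ov Y\setminus Y$. The variety $\ov X$ is smooth below a general point of $D$, and in case (1) it is transversal to the toric boundary there. Take local coordinates $t_1,\dots,t_m$, where $t_1$ is the logarithm of a local equation of the boundary if $D$ is a boundary divisor. The functions $\phi_r=\partial\psi/\partial t_r$ are holomorphic on $\ov X$, and at each point they are independent linear forms in $k$. Hence the residue $\rho$ of $\dd t\wedge\dd k/(\phi_1\cdots\phi_m)$ on the cone over $\ov Y$ has order $0$ along $D$ if $D$ meets $Y$, and a simple pole otherwise. On the other hand $\rho=\pm\gamma^*\dd k/\det(\partial^2\psi/\partial t^2)$, so
$$
QJ=\pm f^2\,\frac{\rho}{\gamma^*(\dd k/Q)}.
$$
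The denominator has a simple pole along $D$, whatever the ramification index. Since $f$ is holomorphic, it remains to see that $f$ does not vanish on a boundary divisor.

In case (1), $f$ vanishes only where $k\cdot L=0$. A boundary divisor lies above a hyperplane $k\cdot u=0$, with $u\in\z^n$ normal to a facet of $\Delta$, and $L$ is not parallel to $u$ because its entries are independent over $\q$. In case (2), let $u\neq0$ be the vector of orders of $z$ at the puncture. Then $f$ is there a nonzero multiple of $\det(L,u)$. The direction of $\log|z|$ tends to that of $-u$, so $u\notin L\R^d$ by the last assertion of Theorem A. This proves \eqref{eq:val}.

\underline{Step 2}. We claim that the coordinates of $\al_1$ are units on $X$. An element of $\Gal$ that fixes $w_{11}$ also fixes $\al_1$, since the products $\al_i\be_j$ are distinct. So the coordinates of $\al_1$ are rational functions on $Y$. Every prime divisor of $Y$ is singled out by $w_{11}$ and some $v$ as in Step 1, and then $v(w_{11})=0$. The numbers $r_{ij}=v(J(w_{ij}))+1$ are nonnegative, $r_{11}>0$, and (III) gives
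$$
r_{1j}+r_{i1}=r_{11}+r_{ij}>0 .
$$
Thus either all $r_{1j}$ are positive or all $r_{i1}$ are. In the first case \eqref{eq:val} gives $v(\al_1)+v(\be_j)=0$ for all $j$, and summing over $j$ we get $v(\al_1)=0$. In the second case we get $v(\be_1)=0$, and again $v(\al_1)=0$. So the coordinates of $\al_1$ are units on $Y$. They descend to $X$ because $Y\to X$ is a projective bundle.

\underline{Step 3}. Write $[w]$ for the class of $w\in T(F)$ in $\q^n\otimes(F^*/\cp^*)$. We claim there is a rational matrix $E$ with
\begin{equation}\label{eq:E}
[\al_1]=E([\al_1]+[\be_1]).
\end{equation}
In case (1) we have $H^1(X,\q)=H^1(T,\q)$. So a power of any unit of $X$ is a monomial times a unit with a holomorphic logarithm, and the latter is constant. In case (2), the relation $k\cdot\dlog\al_1=0$ holds for every $k$ conormal to $X$, so $\dlog\al_1=E\dlog(\al_1\be_1)$ for a scalar function $E$. The vector $\dlog(\al_1\be_1)=N\dlog z$ has no zeros on $X$ and has a simple pole at each puncture. Hence $E$ is holomorphic on $\ov X$, so it is constant, and comparing residues shows that it is rational.

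The group $\Gal$ is transitive on $\Crit(X)$, hence on the pairs $(i,j)$, and so \eqref{eq:E} holds for every pair. Summing over $j$ we obtain $E[\al_i]=[\al_i]$, and then $E[\be_j]=0$. If neither $A$ nor $B$ is a point, then $P_A=\ker(1-E)$ and $P_B=\ker E$ are both nonzero. This is impossible in case (2), where $E$ is a scalar. In case (1), $\dlog\al_1$ takes values in $P_A\cap k^\perp$ and $\dlog\be_1$ in $P_B\cap k^\perp$. As $k$ is generic, the tangent space of $X$ has dimension at most $(\dim P_A-1)+(\dim P_B-1)\leq n-2$, which is absurd.
\end{proof}

\begin{remark}[Nondegeneracy is generic]
Let $d=1$ and let $p$ come from any aperiodic Fourier quasicrystal. Then $\ov{p(1/\ov z)}$ is a constant multiple of $z^hp(z)$ for some $h$. The polynomials with exponents in $\Delta$ and this same symmetry are a real form of the space of all polynomials with exponents in $\Delta$. So the degenerate ones among them lie in a proper algebraic subset. Moreover, if such a polynomial $\tilde p$ is close to $p$, then the zeros of $\tilde p(e(Lx))$ are real, simple and uniformly separated. This follows near the real axis from the symmetry and the implicit function theorem, far from it because one term dominates, and in between by compactness of $\T$. These zeros form a Fourier quasicrystal \cite{KS,OU}. Thus case (1) covers an open dense set of full measure, in every rank and for every Newton polytope.
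\end{remark}

\begin{remark}[Finitely many peaks suffice]\label{rem:window}
Let $d=1$. Then there is $R>0$, depending on $\La$, such that every Fourier quasicrystal $\La'$ with $|a'|=|a|$ on $[-R,R]$ is homometric to $\La$. Indeed, take $R\geq a(0)$. By \cite{OU}, $\La'$ is the zero set of a trigonometric polynomial $P(x)=1+\sum_{0<s\leq a(0)}p_se(sx)$ with simple zeros, and
\begin{equation}\label{eq:log}
\log P(x)=-\sum_{s>0}\frac{a'(s)}{s}e(sx)
\end{equation}
for large $\operatorname{Im}x$. Hence the frequencies of $P$ lie in the finite set of sums of positive elements of $S$ that do not exceed $a(0)$. Each $|a'(s)|^2-|a(s)|^2$ is then a fixed polynomial in the real and imaginary parts of the $p_s$, and Hilbert's basis theorem applies.
\end{remark}

\section{Difference Modules}\label{sec:diff}

Let $K=\cp(k_1,\dots,k_n)$, with the shifts $\tau^hf(k)=f(k+h)$ for $h\in\z^n$. A \textbf{difference module} is a finite-dimensional $K$-vector space $U$ with a semilinear action $\tau^h$ of $\z^n$. Expansion in homogeneous terms embeds $K$ in $\ft K=F((1/k_1))$. The shifts extend to $\ft K$ by Taylor's formula. They commute with $\Gal$ and do not change the leading term of a series. A series fixed by a finite index group of shifts is constant, since the first nonconstant term would have zero gradient.

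We say that $U$ is \textbf{tame} if $\ft U=\ft K\otimes U$ contains an $F[[1/k_1]]$-lattice stable under all shifts. Tameness passes to subquotients, sums, duals and tensor products. On the reduction of the lattice modulo $1/k_1$ the shifts are commuting $F$-linear maps. Their joint eigenvalues have the form $h\mapsto w^h$ with $w\in T(F)$. The next lemma is classical for $n=1$ (see \cite{PS}).

\begin{lemma}\label{lem:split}
If $U$ is tame, there is a unique decomposition $\ft U=\bigoplus_{w\in T(F)}U_w$ into stable subspaces such that $U_w$ has a stable lattice whose reduction has $w$ as its only eigenvalue. It is compatible with morphisms and tensor products, and $\sigma U_w=U_{\sigma w}$ for $\sigma\in\Gal$.
\end{lemma}

\begin{proof}
Let $\tau$ be one of the $n$ basic shifts, with matrix $M_0+M_1/k_1+\cdots$, and put $M_0$ in block form according to its eigenvalues. The change of basis $1+P/k_1^j$ adds $M_0P-PM_0$ to $M_j$ and preserves the earlier terms. So the off-diagonal blocks can be removed one order at a time.

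A nonzero map between two blocks that commutes with $\tau$ has a leading term that intertwines the reductions, so the blocks have the same eigenvalue. This also holds for maps that are semilinear for a shift. Hence the other shifts preserve the blocks, and we can repeat the splitting with each of them. The same observation gives uniqueness and the remaining assertions.
\end{proof}

We let $\Exp(U)$ be the multiset of \textbf{exponents} $w$, counted with multiplicity $\dim U_w$.

Let $\Omega$ be an algebraic closure of $\ft K$. The difference modules obtained from $U$ by subquotients, sums, duals and tensor products form a Tannakian category $\langle U\rangle$ over $\cp$. By \cite{De} it is equivalent to the category of representations of a linear algebraic group $G_0$ over $\cp$, and the functor $W\mapsto\Omega\otimes_KW$ corresponds to extension of scalars from $\cp$ to $\Omega$. So $G=G_0(\Omega)$ acts on every $\Omega\otimes W$, and simple modules give irreducible representations. We call $G$ the \textbf{group} of $U$. It is reductive if $U$ is semisimple.

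We write $U^{(N)}$ for $U$ with the shifts restricted to $N\z^n$. After the substitution $k\mapsto Nk$ this is again a difference module, and $\Exp(U^{(N)})=\Exp(U)^N$.

\begin{lemma}\label{lem:torus}
Let $U$ be tame.
\begin{enumerate}
\item[(i)] For a suitable $N$, the group of $U^{(N)}$ is connected and $\Exp(U^{(N)})$ generates a torsion-free group.
\item[(ii)] Suppose $\Exp(U)$ generates a torsion-free group $\Gamma$. Then there are a maximal torus $H\subset G$ and a homomorphism $\varepsilon$ from the characters of $H$ to $\Gamma$ such that, for every $W$ in $\langle U\rangle$, the space $\Omega\otimes W_w$ is the sum of the weight spaces whose weights $\mu$ satisfy $\varepsilon(\mu)=w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item (i), the groups $G_N$ of the $U^{(N)}$ are closed subgroups of $\mathrm{GL}(\Omega\otimes U)$ that decrease as $N$ is replaced by a multiple. Take a minimal one. The algebra of functions on its group of components corresponds to a finite \'etale $K$-algebra with an action of $N\z^n$. Some $N'\z^n$, with $N\mid N'$, preserves each of the fields of which this algebra is a product. The branch locus in $\cp^n$ of such a field is invariant under $N'\z^n$, hence empty, so the field is $K$. Thus $G_{N'}$ lies in the identity component of $G_N$, and $G_N$ is connected by minimality. A further multiple of $N$ kills the torsion.

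For item (ii), Lemma \ref{lem:split} gives a $\Gamma$-grading of the functor $W\mapsto\Omega\otimes W$ that is compatible with tensor products. This is a homomorphism to $G$ from the torus with character group $\Gamma$. Let $H$ contain its image, and let $\varepsilon$ be the pullback of characters.
\end{proof}

\section{The Difference Module of a Variety}\label{sec:var}

Let $X\subsetneq T$ be irreducible. Then $\Crit(X)$ is the geometric generic fiber of the Gauss map from the projectivized conormal variety of $X$ to $\PP^{n-1}$. The conormal variety is irreducible, so $\Crit(X)$ is empty or a single $\Gal$-orbit of generic points of $X$. A point $w\in T(F)$ is a critical point of its own Zariski closure exactly when
\begin{equation}\label{eq:crit}
k_1\dlog w_1+\dots+k_n\dlog w_n=0 .
\end{equation}
These points form a group, and so $\Crit(X^N)=\Crit(X)^N$.

The set $\Crit(X)$ is nonempty unless $X$ is invariant under a subtorus of positive dimension. Indeed, suppose the conormal variety projects to a proper subvariety $Z\subset\cp^n$. Since it is Lagrangian, its fiber over a general $k\in Z$ is tangent to $(T_kZ)^\perp$. So the components of this fiber are cosets of a subtorus with that Lie algebra. There are only countably many subtori, so this one does not depend on $k$, and it preserves $X$.

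Let $\Seq$ be the ring of functions $\z^n\to\cp$ modulo those annihilated by a nonzero polynomial. It is a reduced $K$-algebra with shifts and complex conjugation.

\begin{proposition}\label{prop:module}
Let $X\subsetneq T$ be irreducible of dimension $m$, with finite stabilizer. Let $\Sigma$ be a nonempty compact oriented real analytic $m$-manifold, analytically immersed in $\T$ with image in $X$. Let $\omega$ be an invariant $m$-form on $T$ that is positive on $\Sigma$, and let $V\subset\Seq$ be the $K$-span of the shifts of $c(k)=\int_\Sigma z^k\omega$. Then:
\begin{enumerate}
\item[(i)] $V$ is a simple tame difference module of dimension $\chi(X)$;
\item[(ii)] $\Exp(V)$ consists of $\Crit(X)$, with multiplicity one, and of critical points of proper subvarieties of $X$, the latter being absent if $X$ is smooth;
\item[(iii)] The conjugate module $\ov V\subset\Seq$ is isomorphic to the dual $V^\vee$;
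\item[(iv)] The product of the exponents of $V$ belongs to $\T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the ring of algebraic differential operators on $T$. Let $M$ be the right $\mathcal D$-module corresponding to the intersection complex of $X$. It is simple, regular holonomic and self-dual. It contains the restriction to $X$ of every regular $m$-form on $T$ (see \cite{BK} or \cite[\S8]{KeS}), so $M=\omega\mathcal D$.

Let $\nu$ be the measure on $\T$ defined by $\omega$ and $\Sigma$. We claim that $\omega P=0$ implies $\nu P=0$ for $P\in\mathcal D$. Each local sheet of $\Sigma$ complexifies to a smooth local branch of $X$. The relation $\omega P=0$ holds in the $\mathcal D$-module of this branch away from the singular locus of $X$, hence everywhere by analytic continuation. Integrating over the sheet proves the claim. So $\nu\mathcal D$ is a nonzero quotient of $M$, and $\nu\mathcal D\simeq M$.

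Passing to Fourier coefficients turns $z^h$ into $\tau^h$ and $z_i\partial_i$ into $k_i$. Therefore $V\simeq K\otimes_{\cp[k]}M$, which is simple or zero. By the theorem of Loeser \& Sabbah (\cite{LS}, see also \cite{BBKP}), its dimension is the Euler characteristic of the de Rham complex of $M$, which is $\chi(X)$.

The characteristic cycle of $M$ is a sum of conormal varieties of subvarieties $Z\subset X$ with multiplicities $n_Z$. Here $n_X=1$, and there are no other terms if $X$ is smooth. The index formula of Franecki \& Kapranov \cite[Thm. 1.3]{FK} says that
$$
\chi(X)=\sum_Zn_Z\,\#\Crit(Z).
$$
In particular $V\neq0$. Take a good filtration $(M_j)$ of $M$. Let $\mathcal L\subset V$ be the set of fractions $u/P$ with $P\in\cp[k]$ and $u\in M_{\deg P}$. It is stable under shifts, and it is a module over the valuation ring of rational functions of degree $\leq0$. Its reduction is the generic fiber over $\PP^{n-1}$ of the graded module of $M$. This fiber has dimension $\sum n_Z\#\Crit(Z)=\dim V$, and the joint eigenvalues of the shifts on it are the points of the sets $\Crit(Z)$, with multiplicities $n_Z$. Lifts of a basis of the reduction are independent over $K$, so they form a basis of $V$. They generate $\mathcal L$, because an element with nonintegral coordinates would give a relation in the reduction. Hence $\mathcal L$ is a lattice, which proves (i) and (ii).

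For (iii), let $\mathcal D_K=K\otimes_{\cp[k]}\mathcal D$, the twisted group ring of $\z^n$ over $K$. The dual of $M$ is $\mathrm{Ext}^n_{\mathcal D}(M,\mathcal D)$, with sides exchanged by the anti-involution that fixes $z$ and sends $k$ to $-k$. This construction commutes with localization. The Koszul resolution shows that $\mathrm{Ext}^n_{\mathcal D_K}(V,\mathcal D_K)$ is $V^\vee$ with $\tau^h$ acting as $\tau^{-h}$. So the self-duality of $M$ says that $V^\vee$ is obtained from $V$ by the substitution $k\mapsto-k$. Since $c(-k)=\ov{c(k)}$, this is $\ov V$.

For (iv), the product $g$ of the exponents lies in $T(K_0)$ and satisfies \eqref{eq:crit}. By (iii), conjugating its coefficients gives $\ov g=g^{-1}$. Let $u\in\z^n$ be the vector of orders of $g$ along a prime divisor of $\PP^{n-1}$, and suppose $u\neq0$. Taking residues in \eqref{eq:crit} shows that the divisor is the real hyperplane $k\cdot u=0$. Then $\ov g$ also has orders $u$ along it, so $u=-u$, a contradiction. Hence $g$ is constant, and $\ov g=g^{-1}$ gives $g\in\T$.
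\end{proof}

\begin{lemma}\label{lem:saddle}
Let $X$ be smooth in Proposition \ref{prop:module}, and write $c=\sum_wc_w$ with $c_w\in V_w$. For each $w\in\Crit(X)$ we have $c_w\neq0$, and there is $R_w=1+O(1/k_1)$ in $\ft K$ such that
$$
\tau^hc_w=\frac{\tau^h\Phi_w}{\Phi_w}\,c_w,\qquad\Phi_w=w^kJ(w)^{1/2}R_w,
$$
where the quotient is expanded in $\ft K$ by Taylor's formula.
\end{lemma}

\begin{proof}
Here $M$ is the space of regular $m$-forms $\eta$ on $X$, depending polynomially on $k$, modulo the image of $\dd+\dd\psi\wedge$. Let $k\to\infty$ in a small cone around a general complex direction, and integrate $z^k\eta$ over a small steepest descent disc through $w$. By the saddle point method, the integral has an asymptotic expansion in $w^kJ(w)^{1/2}\ft K$. Exact forms contribute only exponentially smaller boundary terms. We obtain a $\ft K$-linear map $\ft V\to w^kJ(w)^{1/2}\ft K$ that commutes with shifts and sends $c$ to a nonzero constant times some $\Phi_w$ as above. The target has exponent $w$ by \eqref{eq:crit}. So the map is an isomorphism on the line $V_w$ and vanishes on the other lines.
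\end{proof}

\section{Proof of Theorems \ref{thm:finite} and \ref{thm:factor}}\label{sec:proof}

We begin with a reduction. Let $\La$ be irreducible, and consider finitely many Fourier quasicrystals $\La'$ homometric to it. For each of them
\begin{equation}\label{eq:hom}
c\,\ov c=c'\,\ov{c'}\qquad\text{and}\qquad c'=\sum_tc_t,
\end{equation}
where $c_t$ is the contribution to \eqref{eq:c} of the irreducible component $X_t$. If $X_t$ is invariant under a subtorus of positive dimension, then $c_t$ is supported on a hyperplane. It is then zero in $\Seq$, and we drop it.

Choose $N$ by Lemma \ref{lem:torus}(i), applied to the direct sum of the modules of all remaining varieties, including $X$. Replace each sequence $c(k)$ by $c(Nk)$ and each variety by its $N$-th power, merging those components of a given $\La'$ that now coincide. Then \eqref{eq:hom} still holds. Proposition \ref{prop:module} still applies, as $\Sigma$ is only required to be immersed. We denote by $V$ and $V_t$ the resulting simple modules. They are subquotients of the old modules with the shifts restricted to $N\z^n$. So the group $G$ of their direct sum is connected and reductive, and Lemma \ref{lem:torus}(ii) provides $H$ and $\varepsilon$.

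Fix a Borel subgroup containing $H$, and let $G'$ be the derived group. Let $\la$ and $\la_t$ be the highest weights of $V$ and $V_t$. By Proposition \ref{prop:module}(iii), those of $\ov V$ and $\ov V_t$ are $\la^*$ and $\la_t^*$. Here $\la^*=-w_0\la$, with $w_0$ the longest element of the Weyl group. For a vector $u$ in an irreducible representation and $g\in G$, let $f_u(g)$ be the coefficient in $gu$ of a fixed highest weight vector. Note that $f_u\neq0$ if $u\neq0$.

\begin{lemma}\label{lem:weight}
For each $\La'$ there are an index $t$ and a constant $\kappa\neq0$ such that
$$
\la_t+\la_t^*=\la+\la^*\qquad\text{and}\qquad f_c\,f_{\ov c}=\kappa\,f_{c_t}f_{\ov c_t}.
$$
\end{lemma}

\begin{proof}
Let $R\subset\Seq$ be the $K$-algebra generated by $V$, the $V_t$ and their conjugates. It is a union of objects of our Tannakian category. So it corresponds to a finitely generated $\cp$-algebra $R_0$ with an action of $G_0$, and $\Omega\otimes_KR\simeq\Omega\otimes_\cp R_0$. Both algebras are reduced. Since $G_0$ is connected, it preserves each minimal prime of $R_0$. Hence each minimal prime $\mathfrak p$ of $R$ is stable under shifts, and $\mathcal A=\Omega\otimes(R/\mathfrak p)$ is a domain on which $G$ acts. Choose $\mathfrak p$ with $c\notin\mathfrak p$.

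We claim that $\ov{\mathfrak p}=\mathfrak p$. Otherwise take $u\notin\mathfrak p$ that lies in all other minimal primes. Then $\ov u\in\mathfrak p$, so $|u|^2=0$ and $u=0$, which is absurd.

Thus $V$ and $\ov V$ embed in $R/\mathfrak p$. For each $t$, either $V_t$ and $\ov V_t$ both embed or both map to zero, and we keep only the indices of the first kind. There is at least one, by \eqref{eq:hom}. The $V_t$ are pairwise nonisomorphic, because their exponents determine their varieties. So their sum in $R/\mathfrak p$ is direct, as is that of the $\ov V_t$, and the $\la_t$ are distinct.

Grade $\mathcal A$ by a strictly dominant cocharacter $y$ of $H$. Apply a general $g\in G$ to \eqref{eq:hom} and compare top degrees. Since $\mathcal A$ is a domain, we obtain
$$
\langle\la+\la^*,y\rangle=\max_t\,\langle\la_t,y\rangle+\max_t\,\langle\la_t^*,y\rangle .
$$
By continuity this holds on the whole dominant cone. Two convex functions with a linear sum are linear. So the first maximum is attained by a single index $t$ throughout the cone, and by no other index in its interior. The same index attains the second maximum, because $-w_0$ preserves the cone. This gives the first identity. Comparing the top degree components themselves gives the second.
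\end{proof}

\begin{lemma}\label{lem:translate}
If two of the modules $V$, $V_t$ have the same highest weight on $G'$, then their varieties differ by a factor $g\in\T$.
\end{lemma}

\begin{proof}
The two representations differ by a character of $G$, so their exponents differ by a common factor $g\in T(F)$. By Proposition \ref{prop:module}(iv) a power of $g$ lies in $\T$, hence so does $g$. Now take Zariski closures and use Proposition \ref{prop:module}(ii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:finite}]
Apply the above to $r$ pairwise inequivalent irreducible Fourier quasicrystals homometric to $\La$. By Lemma \ref{lem:translate} and Remark \ref{rem:component}, their highest weights on $G'$ are distinct. By Lemma \ref{lem:weight}, each of them is a dominant solution $\la'$ of $\la'+\la'^*=\la+\la^*$. Write $\la=\sum n_i\varpi_i$ on $G'$ in terms of the fundamental weights, which the involution $*$ permutes. Counting solutions we obtain
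$$
r\leq\prod_{\{i,i^*\},\ i\neq i^*}(n_i+n_{i^*}+1)\leq\prod_i(n_i+1)\leq\dim V\leq\chi(X).
$$
The third inequality follows from Weyl's dimension formula, in which every factor is at least $1$ and the simple roots contribute the factors $n_i+1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:factor}]
Let $t$ be given by Lemma \ref{lem:weight}, and let $X'$ be a component whose $N$-th power is the variety of $V_t$.

\underline{Step 1}. Since $X$ has trivial stabilizer and its critical points are generic, $w\mapsto w^N$ is injective on $\Crit(X)$. So $\dim V\geq\#\Crit(X^N)=\#\Crit(X)=\chi(X)$. Therefore $V$ is the whole module of $X$ with the shifts restricted to $N\z^n$. Its exponents are the points of $\Crit(X)^N$, each with multiplicity one.

The group $\Gal$ acts linearly on $\Gamma\otimes\R$ and is transitive on $\Exp(V)$. So every exponent is a vertex of the convex hull of $\Exp(V)$. The linear map $\varepsilon$ is a bijection from weights to exponents, so every weight of $V$ is extreme. In other words, $V$ is minuscule. Write $\la=\sum_s\la_{(s)}$ on $G'$ according to the simple factors of its universal cover. Then each $\la_{(s)}$ is zero or a fundamental weight. By Lemma \ref{lem:weight}, the $s$-component of $\la_t$ is $\la_{(s)}$ or $\la_{(s)}^*$.

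If $-\La$ is equivalent to $\La$, then $\ov c/c$ is a character of $\z^n$, so $\la^*=\la$ on $G'$. Then $\la_t=\la$ on $G'$, and Lemma \ref{lem:translate} gives the theorem with $B=\{1\}$.

\underline{Step 2}. By the Borel--Weil theorem, the functions $f_u$ with $u$ in the representation of highest weight $\la$ are the sections of a line bundle on the flag variety. We identify the class of this bundle with $\la$ on $G'$. Effective divisors then have dominant classes.

Let $D_A$ be the greatest common divisor of $\dv f_c$ and $\dv f_{c_t}$, and put $D_B=\dv f_c-D_A$. Lemma \ref{lem:weight} gives $D_B\leq\dv f_{\ov c_t}$. The classes $\la_A,\la_B$ of $D_A,D_B$ are dominant and add up to $\la$. By Step 1 they are the sums of the $\la_{(s)}$ over two complementary sets of factors. Since $\la_t-\la_A$ and $\la_t^*-\la_B$ are dominant, we get $\la_t=\la_A+\la_B^*$ on $G'$. Let $V_A,V_B$ be the representations of the universal cover of $G'$ with highest weights $\la_A,\la_B$. As $f_c$ is a product of two sections with divisors $D_A$ and $D_B$, we conclude that
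$$
\Omega\otimes V=V_A\otimes V_B,\qquad\Omega\otimes V_t=V_A\otimes V_B^\vee,\qquad c=u_A\otimes u_B
$$
for some vectors $u_A,u_B$. The subalgebra $\End(V_A)\otimes1$ is $G$-stable and comes from a representation of $G_0$. So it equals $\Omega\otimes\mathcal E$ for a difference submodule $\mathcal E\subset\End_K(V)$.

\underline{Step 3}. Let $\al_i,\be_j\in\Gamma\otimes\q$ be the images under $\varepsilon$ of the weights of $V_A,V_B$. The weights of a representation of a semisimple group add up to zero, so $\prod\al_i=\prod\be_j=1$. The exponents of $V$ and $V_t$ are
$$
w_{ij}^N=g\,\al_i\be_j\qquad\text{and}\qquad g'\al_i\be_j^{-1},
$$
where $g,g'$ have powers in $\T$ by Proposition \ref{prop:module}(iv).

Let $V_{ij}\subset\ft V$ be the line with exponent $w_{ij}^N$. The elements of $\ft{\mathcal E}$ that preserve all these lines form an algebra, whose primitive idempotents are the projections onto the rows $\bigoplus_jV_{ij}$. The group $\Gal$ preserves this algebra, so it permutes the rows. Likewise it permutes the columns. The product of the exponents in the $i$-th row is a fixed power of $g\al_i$. Hence $\Gal$ permutes the $\al_i$, and similarly the $\be_j$, and it is transitive on the pairs $(i,j)$. In particular the exponents of $V_t$ form one orbit, which must be $\Crit(X'^N)$.

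After raising all these points to a common power and multiplying $N$ accordingly, we have $\al_i,\be_j\in\Gamma$ and $g,g'\in\T$. The elements of $\Gamma$ satisfy \eqref{eq:crit}. So the orbits $\{\al_i\}$ and $\{\be_j\}$ are the sets of critical points of their Zariski closures $A$ and $B$. This proves (I) and (II).

\underline{Step 4}. A vector $u\in V$ is a pure tensor exactly when $\dim\mathcal Eu\leq\dim V_A$. This condition is invariant under the shifts $\tau^h$ with $h\in N\z^n$, in the original variables. So $\tau^hc$ is a pure tensor for all such $h$. Write $\Phi_{ij}=\Phi_{w_{ij}}$. By Lemma \ref{lem:saddle}, the components of $c$ in the lines $V_{ij}$ are nonzero, and those of $\tau^hc$ are obtained by multiplying them by $\tau^h\Phi_{ij}/\Phi_{ij}$. Hence the matrix $(\tau^h\Phi_{ij}/\Phi_{ij})$ has rank one. This says that
$$
\frac{\Phi_{ij}\Phi_{i'j'}}{\Phi_{ij'}\Phi_{i'j}}
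$$
is fixed by $\tau^h$. Its exponential factor is $\zeta^k$ with $\zeta^N=1$, by (I), so it is fixed too. The square of the remaining factor is then an element of $\ft K$ fixed by $N\z^n$, hence a constant. Its leading term is the quotient in (III). This finishes the proof.
\end{proof}

\section{Homometric Fourier quasicrystals, two families of examples}\label{sec:ex}

\subsection{Irreducible examples}
Let $n\geq3$ and let $\ell_1,\dots,\ell_n>0$ be independent over $\q$. Consider the two Blaschke products
$$
b_\pm(z)=\frac{z-1/2}{1-z/2}\cdot\frac{z\mp i/3}{1\pm iz/3},
$$
whose Taylor coefficients are complex conjugates. For signs $\epsilon=(\epsilon_2,\dots,\epsilon_n)$ put
$$
\Theta(x)=e(\ell_1x)\prod_{j=2}^nb_{\epsilon_j}(e(\ell_jx))\qquad\text{and}\qquad\La_\epsilon=\{x\in\R:\Theta(x)=1\}.
$$
These are level sets of almost periodic inner functions, as in \cite{Go}. Write $\Theta=e(\phi)$ on $\R$. Then $\phi'$ lies between two positive constants, so $\La_\epsilon$ is uniformly discrete. Poisson summation gives
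$$
\sum_{x\in\La_\epsilon}\delta_x=\phi'+\sum_{q\neq0}\frac{(\Theta^q)'}{2\pi iq}.
$$
For $s=k\cdot\ell$ with $k_1\geq1$ and all $k_j\geq0$, we read off
$$
a(s)=\ov{a(-s)}=\frac{s}{k_1}\prod_{j=2}^n[z^{k_j}]\,b_{\epsilon_j}^{k_1},
$$
where $[z^r]$ denotes the $r$-th Taylor coefficient. The only other coefficients are those of $\phi'$, namely $a(0)=\ell_1+2\sum_{j\geq2}\ell_j$ and
$$
a(-r\ell_j)=\ov{a(r\ell_j)}=\ell_j\big(2^{-r}+(\epsilon_ji/3)^r\big)\qquad(r\geq1,\ j\geq2).
$$
So $\La_\epsilon$ is a Fourier quasicrystal, its spectrum generates $\sum\z\ell_j$, and $|a|$ does not depend on $\epsilon$.

Its variety $X_\epsilon$ is the closure of the graph $z_1\prod b_{\epsilon_j}(z_j)=1$, hence irreducible. No rotation takes the zeros of $b_+$ to those of $b_-$. So we obtain $2^{n-1}$ pairwise inequivalent homometric irreducible Fourier quasicrystals of rank $n$. Since $-\La_\epsilon=\La_{-\epsilon}$, none of them is determined by its diffraction.

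For $n=3$ write $b_{\epsilon_j}=P_j/Q_j$ in lowest terms, so that $p=z_1P_2P_3-Q_2Q_3$. A singular point of $X_\epsilon$ would have $P_2P_3=Q_2Q_3=0$, say $P_2=Q_3=0$. But then $\partial_2p=z_1P_2'P_3\neq0$. Thus $X_\epsilon$ is smooth, and nondegeneracy cannot be replaced by smoothness in Theorem \ref{thm:unique}(1). Up to powers and translations, the factors $A$ and $B$ of Theorem \ref{thm:factor} are here the curves $\{z_1b_{\epsilon_2}(z_2)=1,\ z_3=1\}$ and $\{z_1b_{\epsilon_3}(z_3)=1,\ z_2=1\}$.

\subsection{A continuum of reducible examples}
Take $\theta_1,\theta_2>0$ with $1,\theta_1,\theta_2$ independent over $\q$ and $\theta_3:=\theta_1+\theta_2<1$. For $j=1,2,3$ and real $t$, let $\La_j(t)$ be the zero set of
$$
\sin\pi(x-j/3)-\tfrac1{10}\sin\pi(\theta_jx+t).
$$
By Rouch\'e's theorem and a count of sign changes, the zeros are real and simple. There is one within distance $1/20$ of each point of $\z+j/3$, and there are no others. So
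$$
\La_t=\La_1(0)\cup\La_2(0)\cup\La_3(t)
$$
is a Fourier quasicrystal. Put $s_j=(1+\theta_j)/2$. Up to a nonvanishing factor, the function above equals
$$
1+p_1e^{\pi it}e(s_jx)+p_2e^{-\pi it}e((1-s_j)x)+p_3e(x),
$$
with nonzero $p_1,p_2,p_3$ independent of $t$. By \eqref{eq:log}, the spectrum of $\La_j(t)$ lies in $\z+s_j\z$ and contains $s_j$ and $1-s_j$. The coefficient at a point of $\z+rs_j$ depends on $t$ only through the factor $e^{\pi irt}$. Any two of the groups $\z+s_j\z$ meet only in $\z$, so all the $\La_t$ are homometric.

Suppose $\La_t$ and $\La_{t'}$ are equivalent. The character relating their coefficients is trivial at $s_1$, $1-s_1$ and $s_2$. Hence it is trivial at $2s_3=2s_1+2s_2-1$, and so $t-t'\in\z$. Thus the $\La_t$ with $0\leq t<1$ are pairwise inequivalent, and Theorem \ref{thm:finite} fails without irreducibility.

\end{document}
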